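\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{geometry}

\newcommand{\vphi}{\varphi}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\ord}{{\rm ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that multiplier ideals do not determine
residual Monge-Amp\`ere masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chi Li found a plurisubharmonic function on $\bC^2$ that has the multiplier
ideals of $\log|z|^2$ but twice its residual Monge-Amp\`ere mass. We give a
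short proof of his theorem. The function has the same singularity as an
explicit function on $\bC^2$ which, away from the origin, is locally a maximum
of at most two pluriharmonic functions. Its residual mass can therefore be read
off at infinity. The argument works in every dimension $n\ge2$ and produces
arbitrarily large masses.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\bC^n$ be a bounded pseudoconvex domain containing $0$, and
let $\vphi$ be a plurisubharmonic (psh) function on $\Omega$ that is locally
bounded away from $0$. We take
$\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that
$(\ddc\log|z|^2)^n=\delta_0$. The residual Monge-Amp\`ere mass of $\vphi$ is
\[
e_n(\vphi)=(\ddc\vphi)^n(\{0\}).
\]
For $\lambda>0$, the multiplier ideal sheaf $\cJ(\lambda\vphi)$ consists of the
holomorphic germs $f$ for which $|f|^2e^{-\lambda\vphi}$ is locally integrable.
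For $m\in\bZ_{>0}$, let $H_m$ be the Hilbert space of holomorphic functions on
$\Omega$ with $\|f\|^2=\int_\Omega|f|^2e^{-m\vphi}dV<\infty$. If $\{f_j\}$ is
an orthonormal basis of $H_m$, then Demailly's approximation \cite{Dem92} of
$\vphi$ is
\begin{equation}\label{eq-approx}
\vphi_m=\frac1m\log\sum_j|f_j|^2=\frac1m\log\sup_{\|f\|\le1}|f|^2 .
\end{equation}
The Lelong numbers of $\vphi_m$ converge to those of $\vphi$, and the same was
expected of the residual masses.

\begin{conj}[{Demailly, see \cite[Problem 8]{DGZ16}}]
$\lim_{m\to\infty}e_n(\vphi_m)=e_n(\vphi)$.
\end{conj}

Kim and Rashkovskii \cite{KR20} made the weaker conjecture that $e_n(\vphi)$
depends only on the values of divisorial valuations on $\vphi$, or equivalently
\cite{BFJ08} on the ideals $\cJ(\lambda\vphi)$.

Chi Li \cite{Li20} disproved both conjectures. To state his result, let
$\pi:\bC^n\setminus\{0\}\to\bP^{n-1}$ be the projection and let $\omega_0$ be
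the Fubini-Study form, $\pi^*\omega_0=\ddc\log|z|^2$. An $\omega_0$-psh
function $u$ on $\bP^{n-1}$ determines a psh function on $\bC^n$ with an
isolated singularity,
\begin{equation}\label{eq-vphi}
\vphi=\max\{\log|z|^2+\pi^*u,\ 2\log|z|^2\}.
\end{equation}

\begin{thm}[{\cite{Li20}}]\label{thm-main}
For a suitable $\omega_0$-psh function $u$ on $\bP^1$, the function
\eqref{eq-vphi} on $\bC^2$ has the following properties.
\begin{enumerate}
\item $\cJ(\lambda\vphi)=\cJ(\lambda\log|z|^2)$ for every $\lambda>0$.
\item $e_2(\vphi)=2$, whereas $e_2(\vphi_m)=\left(\frac{m-1}{m}\right)^2$ for
every $m\in\bZ_{>0}$.
\end{enumerate}
\end{thm}

The difficult assertion is $e_2(\vphi)=2$. In \cite{Li20} it is proved by
blowing up the origin and computing a Monge-Amp\`ere mass carried by a Cantor
set in the exceptional curve. This uses a push-forward formula of
Andersson-Wulcan \cite{AW14}, a comparison of generalized Lelong numbers along
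the Cantor set, and B\l ocki's formula \cite{Blo00} for a maximum, extended to
unbounded functions. Do and Vu \cite{DV24} later estimated $e_n(\vphi)$ for
arbitrary $u$, and their bound gives $e_2(\vphi)\ge2$ in Li's example. They
combine the blowup and B\l ocki's formula with the monotonicity of
non-pluripolar products. More recently, Long Li and Xia \cite{LX26} used a limit
of truncated polynomial iterates to construct a function with zero Lelong number
and positive residual mass. It also contradicts both conjectures, but it is not
$S^1$-invariant and does not give Theorem \ref{thm-main}.

The proof below needs none of these tools. Put $\Phi=\log|z|^2+\pi^*u$ and
\[
G=\max\{\Phi,\ 2\log|z_2|^2\}.
\]
Away from $0$, $G$ is locally a maximum of at most two pluriharmonic functions,
so all of its Monge-Amp\`ere mass sits at $0$. The triangle inequality shows
that, up to bounded terms, $G$ equals $\vphi$ near $0$ and
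$\log(1+|z_1|^2+|z_2|^4)$ near infinity. The last function has total mass $2$,
and hence $e_2(\vphi)=2$. In section \ref{sec-hd} the same argument gives
explicit examples in all dimensions $n\ge2$ that are maximal outside $0$.

The example itself is Li's, up to the choice of the Cantor set; he traces it to
\cite[Example 6.10]{BBJ18}. Sections \ref{sec-mult} and \ref{sec-potential} are
shortened forms of the corresponding steps of \cite{Li20}. In a chart of the
blowup, $G-\log|z_2|^2$ is the auxiliary function $\hat\vphi$ of
\cite[Section 4]{Li20}. Obtaining a residual mass from a total mass is also a
familiar device, see \cite{CG09,DV24}. What we add is the observation that $G$,
viewed on all of $\bC^2$, is maximal outside $0$ and has the growth of a
monomial weight. No current then has to be computed along the Cantor set.

\section{Multiplier ideals and the approximations}\label{sec-mult}

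We work in $\bC^n$ here, since this costs nothing.

\begin{prop}\label{prop-mult}
Let $\vphi$ be psh on $\bC^n$ and locally bounded away from $0$. Suppose that
\[
\log|z|^2+\pi^*u\ \le\ \vphi\ \le\ \log|z|^2+O(1)\quad\text{near }0,
\]
where $e^{-\lambda u}$ is integrable on $\bP^{n-1}$ for every $\lambda>0$. Then:
\begin{enumerate}
\item $\cJ(\lambda\vphi)=\cJ(\lambda\log|z|^2)$ for every $\lambda>0$, and the
stalk at $0$ is $\{f:\ord_0f>\lambda-n\}$;
\item $\vphi_m=\frac km\log|z|^2+O(1)$ near $0$, where $k=\max\{m-n+1,0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Both sheaves are trivial away from $0$. Let $f$ be a germ of order $d$ at $0$.
For small $r$, the mean and the maximum of $|f|^2$ on $\{|z|=r\}$ are both
comparable to $r^{2d}$. Set $I=\int_0^\delta r^{2(d-\lambda+n)-1}dr$ with
$\delta$ small. Polar coordinates on the ball $B_\delta=\{|z|<\delta\}$ give
\[
C^{-1}I\ \le\ \int_{B_\delta}|f|^2e^{-\lambda\vphi}dV\ \le\
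C\,I\int_{\bP^{n-1}}e^{-\lambda u}\,\omega_0^{n-1}.
\]
So $f\in\cJ(\lambda\vphi)_0$ exactly when $d>\lambda-n$. This applies also to
$\log|z|^2$, with $u=0$, and the first statement follows.

In particular $z_1^k,\dots,z_n^k\in H_m$, so $e^{m\vphi_m}\ge C^{-1}|z|^{2k}$ by
\eqref{eq-approx}. Conversely, the unit ball of $H_m$ is bounded in
$L^2(\Omega)$, hence uniformly bounded on a fixed ball around $0$. Its elements
vanish at $0$ to order at least $k$, so the Schwarz lemma gives
$e^{m\vphi_m}\le C|z|^{2k}$ near $0$.
\end{proof}

\section{A potential with a Cantor set of poles}\label{sec-potential}

Polar Cantor sets are classical, see \cite[5.3]{Ran95}. A convenient one is
\[
\cC=\Big\{\sum_{k\ge1}b_k2^{-3^k}:\ b_k\in\{0,1\}\Big\}\subset[0,1].
\]
This set is compact. Each term $2^{-3^k}$ exceeds the sum of all later ones, so
a point of $\cC$ determines its digits $b_k$. Let $\mu$ be the probability
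measure on $\cC$ for which the digits are independent fair coin tosses. It has
no atoms. Its potential
\[
\psi(w)=\int\log|w-a|^2\,d\mu(a)
\]
is subharmonic on $\bC$ and harmonic outside $\cC$.

\begin{lem}\label{lem-potential}
We have $\psi=-\infty$ on $\cC$, and $e^{-\lambda\psi}$ is locally integrable on
$\bC$ for every $\lambda>0$.
\end{lem}

\begin{proof}
Fix $w_0\in\cC$. The points sharing their first $k$ digits with $w_0$ form a set
of measure $2^{-k}$ and lie within $2^{-3^k}$ of $w_0$. All points of $\cC$ lie
within $1$ of $w_0$. Hence $\psi(w_0)\le-(3/2)^k\log4$ for every $k$.

For integrability near $w_0$ we use the usual proof of Skoda's estimate
\cite{Sko72}. As $\mu$ has no atoms, some disc $D$ centered at $w_0$ has mass
$t=\mu(D)\in(0,1/\lambda)$. The part of $\mu$ outside $D$ contributes a bounded
term to $\psi$ near $w_0$. There, Jensen's inequality gives
\[
e^{-\lambda\psi(w)}\le C\int_D|w-a|^{-2\lambda t}\,\frac{d\mu(a)}{t}.
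\]
The right side is locally integrable in $w$ by Fubini's theorem, since
$\lambda t<1$.
\end{proof}

Now define a psh function on $\bC^2$ by
\begin{equation}\label{eq-Phi}
\Phi(z_1,z_2)=\int\log|z_1-az_2|^2\,d\mu(a).
\end{equation}
Since $\Phi(tz)=\Phi(z)+\log|t|^2$, we have $\Phi=\log|z|^2+\pi^*u$ for an
$\omega_0$-psh function $u$ on $\bP^1$. This is our choice of $u$ in Theorem
\ref{thm-main}. It is smooth near $[1:0]$ and equals $\psi(w)-\log(1+|w|^2)$ in
the coordinate $w=z_1/z_2$. By Lemma \ref{lem-potential}, $e^{-\lambda u}$ is
integrable on $\bP^1$ for every $\lambda>0$.

The mass computation uses only two properties of $\Phi$. First, $\Phi$ is
pluriharmonic outside the closed cone $\{(at,t):a\in\cC,\ t\in\bC\}$, and it is
$-\infty$ on this cone by Lemma \ref{lem-potential}. Thus
\begin{equation}\label{eq-dichotomy}
\text{for each $x\in\bC^2$, either $\Phi$ is pluriharmonic near $x$, or
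$\Phi(x)=-\infty$.}
\end{equation}
Second, $\cC\subset[0,1]$ gives $|z_1|-|z_2|\le e^{\Phi/2}\le|z_1|+|z_2|$. Hence
$\max\{e^{\Phi/2},|z_2|\}$ lies between $|z|/3$ and $2|z|$, and so
\begin{equation}\label{eq-key}
\max\{\Phi,\ \log|z_2|^2\}=\log|z|^2+O(1)\quad\text{on }\bC^2\setminus\{0\}.
\end{equation}

\section{The residual mass of \texorpdfstring{$\vphi$}{phi}}\label{sec-mass}

We recall the basic properties of the Monge-Amp\`ere operator on psh functions
$f$ that are locally bounded away from $0$ (\cite{BT82},
\cite[III.3--4]{Dembook}). The positive measure
$(\ddc f)^n=\ddc\big(f(\ddc f)^{n-1}\big)$ is well defined, depends locally on
$f$, and is continuous along decreasing sequences. It has no atom at a point
near which $f$ is bounded. By Stokes' theorem, for a ball $B$ centered at $0$,
\begin{equation}\label{eq-stokes}
\int_B(\ddc f)^n=\int_B(\ddc g)^n\quad\text{if $f=g$ near $\partial B$.}
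\end{equation}
The next lemma collects three textbook facts. Parts (a) and (b) are the simplest
cases of the comparison theorems of Demailly \cite[III.7]{Dembook} and Taylor
\cite{Tay83}. We include the standard proofs to keep the argument
self-contained.

\begin{lem}\label{lem-standard}
Let $f,g$ be psh functions of $n$ variables, locally bounded away from $0$.
\begin{enumerate}
\item[(a)] If $f(0)=-\infty$ and $f=g+O(1)$ near $0$, then $e_n(f)=e_n(g)$.
\item[(b)] If $f,g$ are locally bounded on $\bC^n$, tend to $+\infty$ at
infinity, and $f=g+O(1)$, then $\int_{\bC^n}(\ddc f)^n=\int_{\bC^n}(\ddc g)^n$.
\item[(c)] If $p_1,\dots,p_k$ are pluriharmonic and $1\le k\le n$, then
$(\ddc\max_jp_j)^n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix small $r,\epsilon>0$. For large $A$, the function
$\max\{(1+\epsilon)f,\,g-A\}$ equals $(1+\epsilon)f$ near $\partial B_r$ and
$g-A$ near $0$. By \eqref{eq-stokes},
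$e_n(g)\le(1+\epsilon)^n\int_{B_r}(\ddc f)^n$. Let $r,\epsilon\to0$, then
exchange $f$ and $g$.

(b) Fix $R,\epsilon>0$. For large $A$, the function
$\max\{f,\,(1+\epsilon)g-A\}$ equals $f$ on $B_R$ and $(1+\epsilon)g-A$ near
infinity. By \eqref{eq-stokes},
$\int_{B_R}(\ddc f)^n\le(1+\epsilon)^n\int_{\bC^n}(\ddc g)^n$. Let $R\to\infty$
and $\epsilon\to0$, then exchange $f$ and $g$.

(c) The smooth psh functions $t^{-1}\log\sum_je^{tp_j}$ decrease to $\max_jp_j$
as $t\to\infty$. Each is the sum of $p_k$ and a function of the $k-1$
pluriharmonic differences $p_j-p_k$. Its Levi form therefore has rank at most
$k-1<n$.
\end{proof}

\begin{prop}\label{prop-mass}
Let $\vphi=\max\{\Phi,2\log|z|^2\}$ and $G=\max\{\Phi,2\log|z_2|^2\}$. Then $G$
is locally bounded away from $0$, $\vphi=G+O(1)$ near $0$, and
$(\ddc G)^2=2\delta_0$.
\end{prop}

Theorem \ref{thm-main} follows at once. Proposition \ref{prop-mass} and Lemma
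\ref{lem-standard}(a) give $e_2(\vphi)=e_2(G)=2$. Since $u$ is bounded above,
Proposition \ref{prop-mult} applies to $\vphi$. It gives the equality of the
multiplier ideals, and also $\vphi_m=\frac{m-1}{m}\log|z|^2+O(1)$ near $0$. Thus
$e_2(\vphi_m)=(\frac{m-1}{m})^2$, by Lemma \ref{lem-standard}(a) if $m\ge2$ and
by boundedness if $m=1$.

\begin{proof}[Proof of Proposition \ref{prop-mass}]
\emph{Away from the origin.} Let $x\ne0$. By \eqref{eq-dichotomy}, each of the
functions $\Phi$ and $2\log|z_2|^2$ is either pluriharmonic near $x$ or equal to
$-\infty$ at $x$. By \eqref{eq-key}, they are not both $-\infty$ at $x$. If one
of them is, then by upper semicontinuity it stays below the other near $x$. So
near $x$, $G$ is a maximum of one or two pluriharmonic functions. Therefore $G$
is locally bounded away from $0$, and Lemma \ref{lem-standard}(c) gives
$(\ddc G)^2=c\,\delta_0$ for some $c\ge0$.

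\emph{Near the origin.} Here $2\Phi\le\Phi$, so \eqref{eq-key} gives
\[
\vphi=\max\{\Phi,\ 2\Phi,\ 2\log|z_2|^2\}+O(1)=G+O(1).
\]

\emph{At infinity.} Put $G^+=\max\{G,0\}$. Because $s\le\max\{0,2s\}$ for every
real $s$, we may insert $\log|z_2|^2$ into this maximum. Then \eqref{eq-key}
gives, on all of $\bC^2$,
\begin{align*}
G^+&=\max\{0,\ \Phi,\ \log|z_2|^2,\ 2\log|z_2|^2\}\\
&=\max\{0,\ \log|z|^2,\ 2\log|z_2|^2\}+O(1)
=\log(1+|z_1|^2+|z_2|^4)+O(1).
\end{align*}
In particular $G=G^+$ outside a compact set. By \eqref{eq-stokes} and Lemma
\ref{lem-standard}(b),
\[
c=\int_{\bC^2}(\ddc G^+)^2
=\int_{\bC^2}\big(\ddc\log(1+|z_1|^2+|z_2|^4)\big)^2=2.
\]
The last equality holds because the integrand is the pull-back of the
Fubini-Study volume form, of total mass $1$, by the two-sheeted map
$(z_1,z_2)\mapsto(z_1,z_2^2)$.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop-mass} applies equally to a Dirac mass at $0$
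in place of $\mu$, when $G=\max\{\log|z_1|^2,\log|z_2|^4\}$. Spreading the
Dirac mass over $\cC$ thus leaves the residual mass unchanged, while the
multiplier ideals become those of $\log|z|^2$.
\end{rem}

\section{Higher dimensions and maximal examples}\label{sec-hd}

In \cite[Section 5]{Li20}, examples in higher dimensions are obtained by gluing,
and examples that are maximal outside $0$ by taking envelopes. One formula gives
both. Let $n\ge2$ and $N\ge2$ be integers. With $\Phi$ as in \eqref{eq-Phi}, set
\[
\Psi(z)=\max_{1\le j<n}\Phi(z_j,z_n)=\log|z|^2+\pi^*u,
\]
which defines an $\omega_0$-psh function $u$ on $\bP^{n-1}$.

\begin{thm}
Let $\vphi=\max\{\Psi,N\log|z|^2\}$ and $G=\max\{\Psi,N\log|z_n|^2\}$. Both
functions are locally bounded away from $0$, and:
\begin{enumerate}
\item $\cJ(\lambda\vphi)=\cJ(\lambda G)=\cJ(\lambda\log|z|^2)$ for every
$\lambda>0$;
\item $(\ddc G)^n=N\delta_0$ on $\bC^n$, and $e_n(\vphi)=N$;
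\item $e_n(\vphi_m)=e_n(G_m)=\left(\frac{m-n+1}{m}\right)^n$ for every
$m\ge n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Applying \eqref{eq-key} to each pair $(z_j,z_n)$ gives
\begin{equation}\label{eq-keyn}
\max\{\Psi,\ \log|z_n|^2\}=\log|z|^2+O(1).
\end{equation}
Each of the $n$ functions $\Phi(z_j,z_n)$ and $N\log|z_n|^2$ is pluriharmonic
near a given point $x\neq0$ or equals $-\infty$ there. By \eqref{eq-keyn} they
are not all $-\infty$ at $x$. So $G$ is a maximum of at most $n$ pluriharmonic
functions near $x$. Hence it is locally bounded away from $0$, and $(\ddc G)^n$
is supported at $0$.

The inequalities $N\Psi\le\Psi$ near $0$ and $s\le\max\{0,Ns\}$ turn
\eqref{eq-keyn} into $\vphi=G+O(1)$ near $0$ and
\[
G^+=\log(1+|z_1|^2+\dots+|z_{n-1}|^2+|z_n|^{2N})+O(1)\quad\text{on }\bC^n.
\]
The map $z\mapsto(z_1,\dots,z_{n-1},z_n^N)$ has degree $N$, so the second
statement follows from \eqref{eq-stokes} and Lemma \ref{lem-standard}(a), (b).

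Finally, \eqref{eq-keyn} shows that $u$ is bounded near the hyperplane
$\{z_n=0\}$. In the coordinates $w_j=z_j/z_n$ on its complement,
$u\ge\psi(w_1)-\log(1+|w|^2)$. By Lemma \ref{lem-potential} and Fubini's
theorem, $e^{-\lambda u}$ is integrable on $\bP^{n-1}$ for every $\lambda>0$.
Since $\Psi\le G\le\vphi\le\log|z|^2+O(1)$ near $0$, Proposition
\ref{prop-mult} applies to both $\vphi$ and $G$. Together with Lemma
\ref{lem-standard}(a), or boundedness when $m=n-1$, it gives the first and third
statements.
\end{proof}

\end{document}
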